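# A short proof of Brooks' theorem for bounded graphs in RCA₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcone and Osso proved that RCA₀ proves Brooks' theorem for bounded graphs of degree $d\ge3$. They also proved that the theorem for arbitrary graphs, and its bounded case for $d=2$, are equivalent to WKL₀. We give a short, self-contained proof. It rests on one finite lemma, proved in a page: in a graph of maximum degree at most $d\ge 3$ with no $K_{d+1}$, a $d$-colouring of a set $F$ extends to the whole graph if it extends to the ball of radius $3d|F|$ around $F$. All $d\ge3$ are treated at once, and the finite Brooks theorem is not assumed. The proof also shows that the lexicographically least $d$-colouring is computable from the graph and its degree function.

## 1. Introduction

Graphs are simple and have vertex set $V\subseteq\mathbb N$. A graph is *bounded* if it comes with the function giving the degree of each vertex. This corresponds to a highly computable graph in computability theory. Once $d$ is fixed, a *colouring* means a proper colouring with colours $0,\dots,d-1$.

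For $d\ge2$, let $\mathsf{BT}_d$ be Brooks' theorem [2] in degree $d$:

> Every graph of maximum degree at most $d$ that contains no $K_{d+1}$, and no odd cycle if $d=2$, has a colouring.

Let $\mathsf{BT}^b_d$ be its restriction to bounded graphs. Let $\mathsf{BT}$ be $\forall d\ge2\ \mathsf{BT}_d$, and let $\mathsf{WKL}$ be weak König's lemma.

**Theorem 1** (Marcone and Osso [8]). *RCA₀ proves the following.*

(a) *For all $d\ge3$, $\mathsf{BT}^b_d$ holds.*

(b) *For all $d\ge2$, the statements $\mathsf{BT}_d$, $\mathsf{BT}$ and $\mathsf{WKL}$ are equivalent.*

(c) *$\mathsf{BT}^b_2$ is equivalent to $\mathsf{WKL}$.*

Here $d$ is quantified inside the theory, so it may be nonstandard. In [8] the maximum degree is required to be exactly $d$. The graphs in our reversals have this property, so the proof covers both conventions.

### Previous proofs

The difficulty lies in part (a). Its computability-theoretic form goes back to Schmerl [11], who argued by induction on $d$. Marcone and Osso found a counterexample to a lemma used in his base case [8, Appendix].

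The simplest earlier proof I know of is Tverberg's [13], which Marcone and Osso work out in detail and formalize. It embeds the graph in a regular graph and removes an independent set to lower the degree, repeating until $d=3$. In degree 3 it removes a further independent set, chosen by a prioritized list of rules, so that only finite paths remain. In [8] this base case uses four auxiliary notions (circle-trees, $P$-vertices, $Q$-vertices and germs), more than a dozen lemmas, and six claims. Further care is needed to carry out the induction on $d$ in RCA₀.

### What is new

We replace that construction by the following finite statement. Write $B(F,r)$ for the set of vertices at distance at most $r$ from $F$, so that $B(\varnothing,r)=\varnothing$.

**Lemma 2** (Locality). *Let $d\ge3$, and let $H$ be a finite graph of maximum degree at most $d$ with no $K_{d+1}$. If a colouring of $F\subseteq V(H)$ extends to $B(F,3d|F|)$, then it extends to $H$.*

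The case $F=\varnothing$ is the finite Brooks theorem. The lemma also gives an immediate algorithm for infinite bounded graphs: give each vertex in turn the least colour for which the colouring so far extends to the corresponding ball.

The contributions of this note are the direct proof of Lemma 2 in Section 2 and the resulting proof of (a) in Section 3. There is no reduction to regular graphs, no induction on $d$, no separate treatment of $d=3$, and no appeal to any colouring theorem. The argument also proves more than (a). Relative to the bounded graph, it decides which finite colourings extend, and it computes the lexicographically least extension.

Parts (b) and (c) already have short proofs in [8]. Section 4 includes them for completeness, using essentially the same gadgets.

### Sources of the ideas

Greedy colouring towards a root is familiar from Lovász's proof of Brooks' theorem [7]. Step 1 below, and the use of a shortest ear in Step 2, come from the theory of critical graphs and degree-choosability of Gallai [5], Borodin [1], and Erdős, Rubin and Taylor [4]. Lemma 2 could also be deduced from the characterization of degree-choosable graphs together with Gallai's bound on the number of edges in a Gallai tree. Our proof needs neither result.

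The same theory is used in the measurable Brooks theorem [3] and in the proof in [6] of the distributed Brooks theorem of Panconesi and Srinivasan [9]. The latter is also a locality statement, but it recolours vertices, and its radius depends on the size of the whole graph. Bounding a minimal obstruction in terms of the precoloured set is a standard method for graphs on surfaces; see [10].

## 2. Proof of the locality lemma

We identify a set of vertices with the subgraph it induces, and write $\deg_D(v)$ for the number of neighbours of $v$ in $D$. A connected graph with at least three vertices is *2-connected* if it remains connected after deleting any one vertex.

We need only two examples of 2-connected graphs: those spanned by a cycle, and those spanned by a cycle and an ear. An *ear* is a path that joins two distinct vertices of the cycle and is otherwise disjoint from it.

Suppose that a colouring $c$ of $F$ does not extend to $H$. Choose a smallest set $C\subseteq V(H)\setminus F$ such that $c$ does not extend to $F\cup C$. Then $C$ is nonempty. It is also connected, since otherwise we could extend $c$ to each of its components separately. It suffices to prove that
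$$C\subseteq B(F,3d|F|),$$
for then $c$ does not extend to this ball.

**Step 1.** *Every 2-connected set $D\subseteq C$ induces a regular graph.*

Otherwise $D$ contains adjacent vertices $x,y$ with $\deg_D(x)>\deg_D(y)$. By the minimality of $C$, extend $c$ to $F\cup(C\setminus D)$. Each $v\in D$ now has at most $d-\deg_D(v)$ coloured neighbours, so at least $\deg_D(v)$ colours are available at $v$.

Fix a set $S$ of exactly $\deg_D(y)$ colours available at $y$, and give $x$ an available colour outside $S$. Then colour the connected graph $D-x$ greedily, in order of decreasing distance from $y$ in $D-x$.

Each vertex other than $y$ has an uncoloured neighbour when its turn comes, so it sees at most $d-1$ colours and can be coloured. The last vertex $y$ can see colours from $S$ only on its $|S|-1$ neighbours in $D-x$, so it too can be coloured. We have extended $c$ to $F\cup C$, a contradiction.

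**Step 2.** *If $x\in C$ has no neighbour in $F$, then $\deg_C(x)=d$ and $C-x$ is disconnected.*

If $\deg_C(x)<d$, we could extend $c$ first to $F\cup(C-x)$ and then to $x$. So $\deg_C(x)=d$. Since there is no $K_{d+1}$, the vertex $x$ has two nonadjacent neighbours $a,b\in C$.

Suppose that $C-x$ is connected, and let $P$ be a shortest path from $a$ to $b$ in $C-x$. It is an induced path with at least three vertices. The set $Z=P\cup\{x\}$ is spanned by a cycle, and $\deg_Z(a)=2$. By Step 1, $Z$ is 2-regular.

Since $d\ge3$, the vertex $x$ has a neighbour in $C\setminus Z$. Among all paths in $C-x$ that start at such a neighbour and end in $P$, choose a shortest one:
$$q_1,\dots,q_m,p\qquad(m\ge1,\ p\in P).$$
By this choice:

- no $q_i$ lies in $Z$;
- $q_1$ is the only $q_i$ adjacent to $x$;
- $q_m$ is the only $q_i$ with a neighbour in $P$.

The set $D=Z\cup\{q_1,\dots,q_m\}$ is spanned by the cycle $Z$ and the ear $x,q_1,\dots,q_m,p$. Since $\deg_D(x)=3$, Step 1 shows that $D$ is 3-regular.

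Every vertex of $P$ therefore has a neighbour in $D\setminus Z$, and this neighbour must be $q_m$. But $q_m$ is also adjacent to its predecessor on the ear, which is not in $P$. Hence $\deg_D(q_m)\ge|P|+1\ge4$, a contradiction.

**Step 3.** *$C\subseteq B(F,3d|F|)$.*

Let $k$ be the number of vertices of $C$ with a neighbour in $F$, so that $k\le d|F|$. Deleting a leaf (a vertex of degree at most 1) of a spanning tree of $C$ does not disconnect $C$. By Step 2, every such leaf has a neighbour in $F$. Thus $k\ge1$, and every spanning tree of $C$ has at most $k$ leaves.

Suppose that some vertex of $C$ is at distance more than $3k$ from $F$. Since $C$ is connected and has a vertex at distance 1 from $F$, it contains vertices $x_1,\dots,x_k$ at distances $3,6,\dots,3k$ from $F$.

By Step 2, each $x_i$ is the centre of a star with $d\ge3$ edges in $C$. These stars are vertex-disjoint, because their centres are at pairwise distance at least 3. They therefore form a forest, which extends to a spanning tree $T$ of $C$.

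Now $T$ has at least $k$ vertices of degree at least 3. Since
$$\sum_{v\in C}(\deg_T(v)-2)=-2,$$
it has at least $k+2$ leaves, a contradiction. Hence $C\subseteq B(F,3k)\subseteq B(F,3d|F|)$. ∎

**Formalization.** This proof goes through as written in RCA₀, with $d$ a free variable. Every object in it is a subset, path, subgraph or partial colouring of the finite graph $H$. The codes of these objects are bounded by a primitive recursive function of $d$ and the code of $H$. Thus every minimal choice and every induction concerns a primitive recursive predicate.

## 3. Proof of Theorem 1(a)

Work in RCA₀, where functions can be defined by primitive recursion and by searches that always terminate [12, §II.3]. Finite sets and finite colourings are coded by numbers.

Let $d\ge3$, and let $G=(V,E)$ be a bounded graph of maximum degree at most $d$ with no $K_{d+1}$. We obtain the code of the neighbourhood $N(v)$ by searching until $\deg(v)$ neighbours of $v$ have appeared. The function $(F,r)\mapsto B(F,r)$ on codes then exists by the primitive recursion
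$$B(F,0)=F,\qquad B(F,r+1)=B(F,r)\cup\bigcup_{v\in B(F,r)}N(v).$$

Call a colouring of a finite set $F\subseteq V$ *safe* if it extends to $B(F,3d|F|)$. This is decided by a finite search, so safety is a $\Delta^0_1$ property. The empty colouring is safe. Part (a) is therefore a special case of the following.

**Proposition 3** (RCA₀). *Every safe colouring extends to a colouring of $G$.*

*Proof.* First we show that a safe colouring $c$ of $F$ has a safe extension to any finite set $F'$ with $F\subseteq F'\subseteq V$. Let $H$ be the finite graph induced by $B(F',3d|F'|)$. The ball of radius $3d|F|$ around $F$ in $H$ is contained in the corresponding ball in $G$, so $c$ extends to it. By Lemma 2, $c$ extends to $H$. The restriction of this extension to $F'$ is safe, by the definition of $H$.

Now let $c_0$ be a safe colouring of $F$, and put $F_n=F\cup\{v\in V:v<n\}$. Define $c_{n+1}$ by primitive recursion to be the lexicographically least safe colouring of $F_{n+1}$ extending $c_n$, or $\varnothing$ if there is none.

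By the first paragraph and $\Delta^0_1$ induction, every $c_n$ is a safe colouring of $F_n$, and $c_n\subseteq c_{n+1}$. The function $v\mapsto c_{v+1}(v)$ on $V$ extends every $c_n$. It is a colouring of $G$, because each edge lies within some $F_n$. ∎

## 4. Proof of Theorem 1(b) and (c)

We use the standard fact that, over RCA₀, each of the following is equivalent to $\mathsf{WKL}$ [12, Lemmas IV.1.4 and IV.4.4].

- *Bounded König's lemma.* If $T\subseteq\mathbb N^{<\mathbb N}$ is an infinite tree and there is a function $h$ with $\sigma(i)<h(i)$ for all $\sigma\in T$ and $i<|\sigma|$, then $T$ has a path.
- *Separation.* If $f,g:\mathbb N\to\mathbb N$ are injections with disjoint ranges, then some set contains every value of $f$ and no value of $g$.

Clearly $\mathsf{BT}$ implies every $\mathsf{BT}_d$ and also $\mathsf{BT}^b_2$. So the following three implications suffice.

**$\mathsf{WKL}$ implies $\mathsf{BT}$.** Let $G$ satisfy the hypotheses of $\mathsf{BT}_d$. Every finite subgraph of $G$ has a colouring. For $d\ge3$ this is Lemma 2 with $F=\varnothing$. For $d=2$ the components of the subgraph are paths and even cycles, which we colour alternately.

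Hence the tree of all $\sigma\in d^{<\mathbb N}$ that properly colour $\{v\in V:v<|\sigma|\}$ is infinite. A path through it gives a colouring of $G$.

For the reversals, fix injections $f,g$ with disjoint ranges. We use two gadgets.

- An *equality link* between $u$ and $v$ is a new $(d-1)$-clique, all of whose vertices are joined to both $u$ and $v$. Every colouring gives $u$ and $v$ the one colour missing from the clique.
- An *inequality link* between $u$ and $v$ is an equality link between $u$ and a new vertex $w$, together with the edge $wv$. Every colouring gives $u$ and $v$ different colours.

**$\mathsf{BT}_d$ implies $\mathsf{WKL}$.** Take vertices $a_n,b_n$ for all $n$. For each $s$, add an equality link between $a_{f(s)}$ and $b_{f(s)}$, and an inequality link between $a_{g(s)}$ and $b_{g(s)}$. The code of each new vertex records $s$, the type of link, and its position in the link. The graph then exists by $\Delta^0_1$ comprehension.

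Each pair $a_n,b_n$ receives at most one link. A linked pair and its link form $K_{d+1}$ minus an edge, possibly with a pendant edge at one end of the missing edge. So the graph has maximum degree exactly $d$, contains no $K_{d+1}$, and is acyclic if $d=2$.

By $\mathsf{BT}_d$ it has a colouring $c$. The set $\{n:c(a_n)=c(b_n)\}$ separates the ranges of $f$ and $g$.

**$\mathsf{BT}^b_2$ implies $\mathsf{WKL}$.** For $d=2$ the two links are paths of lengths 2 and 3. Take vertices $a_{n,t},b_{n,t}$ for all pairs $(n,t)$ with
$$n\notin\{f(s),g(s):s<t\}.$$
Join $a_{n,t}$ to $a_{n,t+1}$, and $b_{n,t}$ to $b_{n,t+1}$, whenever these vertices exist. For each $s$, add an equality link between $a_{f(s),s}$ and $b_{f(s),s}$, and an inequality link between $a_{g(s),s}$ and $b_{g(s),s}$. Again the graph exists by $\Delta^0_1$ comprehension.

Each $a_{n,t}$ and each $b_{n,t}$ has either a successor or a link, but not both. Thus the vertices $a_{n,0},b_{n,0}$ have degree 1 and all others have degree 2, so the graph is bounded. It is acyclic, since the part belonging to each $n$ is either two rays or one finite path.

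By $\mathsf{BT}^b_2$ it has a colouring $c$. Colours alternate along paths, so whenever $a_{n,t}$ exists,
$$c(a_{n,t})=c(b_{n,t})\iff c(a_{n,0})=c(b_{n,0}).$$
Hence $\{n:c(a_{n,0})=c(b_{n,0})\}$ separates the ranges of $f$ and $g$. This completes the proof of Theorem 1. ∎

## 5. A consequence

**Corollary 4.** *Let $d\ge3$, and let $G$ be a highly computable graph of maximum degree at most $d$ with no $K_{d+1}$. It is decidable whether a colouring of a finite set extends to $G$. If it does, its lexicographically least extension is computable. Both algorithms are uniform in $d$, $G$ and the degree function.*

*Proof.* Every finite restriction of a colouring of $G$ is safe. Together with Proposition 3, this shows that the extendable finite colourings are exactly the safe ones, and safety is decidable. The recursion in Proposition 3 therefore gives each uncoloured vertex in turn the least colour consistent with an extension to $G$. ∎

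The locality lemma fails for $d=2$, with any radius depending only on $|F|$. Colour the two ends of a long path in a way that conflicts with the parity of its length. This colouring extends to a large ball around the two ends, but not to the whole path. The reversal in part (c) uses exactly this obstruction.
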